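\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\db}{\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Plurigenera beyond K\"ahler families]{Invariance of plurigenera for manifolds
that are K\"ahler only along their Iitaka fibers}
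\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p:X\to\Delta$ be a proper holomorphic submersion. Suppose that $X_0$ can be
reduced to a good minimal model whose Iitaka fibration is K\"ahler locally over its
base, with a well-defined K\"ahler class on the general fiber. We prove that all
sections of $mK_{X_0}$, $m\geq2$, extend to $X$. The hypothesis holds for every compact
K\"ahler manifold of nonnegative Kodaira dimension, but neither the total space nor any
fiber has to be K\"ahler, to lie in Fujiki's class $\mathcal C$, or to satisfy the
$\partial\bar\partial$-lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article we show that the K\"ahler hypothesis in the invariance of plurigenera
can be localized to the fibers of the Iitaka fibration. Throughout, $p:X\to\Delta$ is a
proper holomorphic submersion onto the unit disk, with connected fibers of dimension
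$n$, and
\[
P_m(X_t):=\dim H^0(X_t,mK_{X_t}).
\]

Iitaka \cite{Iit} proved that $P_m(X_t)$ is constant when $n=2$. In higher dimension
some hypothesis is necessary: Nakamura \cite{Nak} found a threefold with trivial
canonical bundle having small deformations with no pluricanonical forms. For projective
families constancy is a theorem of Siu \cite{Siu98,Siu02}, see also P\u aun
\cite{Pau}, and Siu conjectured it for K\"ahler families. Levine \cite{Lev83,Lev85}
obtained the first K\"ahler results by Hodge theory on cyclic covers. His method was
developed by Koll\'ar--Mori \cite[Theorem 12.5.5]{KM92}, and Koll\'ar observed that it
applies in Fujiki's class $\mathcal C$; see the account in \cite{LR}.

Li--P\u aun--Wang--Zhou \cite{LPWZ} proved the conjecture when the total space $X$ is
K\"ahler, after the nef case had been treated in \cite{DNWZ}. A logarithmic version is
due to Liu--Wan \cite{LW}. Hu--Liu \cite{HL} then showed that it suffices for the
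fibers to be K\"ahler, and Li--Rao \cite{LR} gave a proof assuming good Zariski
decompositions. All these K\"ahler results use a K\"ahler metric, or Hodge theory, on a
compact model of the whole central fiber. We replace this global assumption by a
relative one. Two definitions are needed.

\begin{definition}\label{def:step}
A \emph{reduction step} is a diagram
$V\xrightarrow{\,h\,}Y\xleftarrow{\,h^+}V^+$ of bimeromorphic morphisms of normal
compact complex varieties such that $V$ and $V^+$ have canonical singularities,
$R^1h_*\OO_V=0$, and $K_{V^+}$ is $h^+$-ample. We say that $X_0$ \emph{reduces to a
good minimal model} $M$ if finitely many reduction steps (possibly none) lead from $X_0$
to $M$, and $K_M$ is semiample.
\end{definition}

Divisorial contractions and flips are reduction steps. So is any bimeromorphic morphism
between varieties with canonical singularities, projective or not, with $V^+=Y$. A
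multiple of $K_M$ defines the \emph{Iitaka fibration} $g:M\to Z$, where $Z$ is normal
and projective and $g_*\OO_M=\OO_Z$.

\begin{definition}\label{def:pol}
We call $g$ \emph{locally K\"ahler} if there are a resolution $\widetilde M\to M$, an
open cover $(U_\alpha)$ of $Z$, and a K\"ahler form $\beta_\alpha$ on the inverse image
of each $U_\alpha$ in $\widetilde M$. We call $g$ \emph{polarized} if these can be
chosen so that, over a dense Zariski open subset of $Z$, the cohomology class of
$\beta_\alpha$ on a fiber of $\widetilde M\to Z$ does not depend on $\alpha$.
\end{definition}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Assume that $X_0$ reduces to a good minimal model whose Iitaka fibration $g$ satisfies
one of the following conditions:
\begin{enumerate}
\item $g$ is polarized;
\item $g$ is locally K\"ahler, and its general fiber $F$ has $H^1(F,\OO_F)=0$.
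\end{enumerate}
Then for every $m\geq2$ the restriction map
$H^0(X,mK_X)\to H^0(X_0,mK_{X_0})$ is surjective, and $P_m(X_t)=P_m(X_0)$ for all $t$
near $0$.
\end{theorem}

\begin{corollary}\label{cor:cases}
The conclusion of Theorem~\ref{thm:main} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $X_0$ is K\"ahler.
\item[(b)] $X_0$ has a K\"ahler modification which is an isomorphism over a
neighborhood of the stable base locus of $K_{X_0}$.
\item[(c)] $X_0$ is a modification of a compact variety $M$ with canonical
singularities and semiample canonical class, and all fibers of the Iitaka fibration of
$M$ are curves.
\end{enumerate}
In cases \textup{(a)} and \textup{(b)} it also holds for $m=1$.
\end{corollary}

Case (a) is the theorem of Hu--Liu without boundary, and it contains the invariance
theorem of \cite{LPWZ}. Cases (a) and (b) use the existence of good minimal models for
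K\"ahler manifolds, recalled in Theorem~\ref{thm:HW}. The proof of
Theorem~\ref{thm:main} does not.

Case (c) has no K\"ahler assumption at all. For $n=2$ it is Iitaka's theorem for
properly elliptic surfaces and $m\geq2$. Theorem~\ref{thm:main} also applies to every
principal torus bundle over a canonically polarized manifold $B$. For example, let $A$
be an ample line bundle on $B$, and let $X_0$ be the quotient of the complement of its
zero section by multiplication by $2$. A positive curvature form of $A$ pulls back to a
nonzero exact semipositive $(1,1)$-form, so the $\partial\db$-lemma fails on $X_0$.
Singular fibers and varying moduli are allowed as well. One may start from any K\"ahler
manifold with semiample canonical bundle and reglue it, over an open cover of $Z$, by
automorphisms over $Z$ that fix the pluricanonical forms and the cohomology of the
general fiber.

The proof has three parts.
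\begin{itemize}
\item Reduction steps extend to the family. This is the method of Koll\'ar
\cite{Kol}, Hacon--Xie \cite[Theorem 7.7]{HX} and Hu--Liu \cite[Section 2]{HL}. We
check that it needs no K\"ahler or projectivity assumption.
\item The first nonzero obstruction to extending pluricanonical forms is a derivation
$\delta$. By Takegoshi's torsion-freeness theorem \cite{Tak} and an $L^2$ vanishing
theorem in the style of Ohsawa \cite{Ohs}, it is detected at the general point of $Z$.
\item A residue computation and a Bochner argument on $Z$ show that $\delta=0$. This
part replaces global Hodge theory on $X_0$.
\end{itemize}

Let us describe the last part. The derivation gives a vector field $\xi$ on $Z$ with
values in $\cE=R^1g_*\OO_M$, which measures the failure of the Iitaka fibers to deform.
It also gives local sections $\varepsilon$ of $\cE$, which measure the failure of a
local pluricanonical volume form to deform. The residue theorem, applied along one
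fiber, shows that $\varepsilon$ is the divergence of $\xi$ for a natural metric on
$\cE$. The polarization is used only to make this metric global. Since $K_M$ comes from
an ample class on $Z$, integration by parts forces $\xi=0$ and $\varepsilon=0$, as in
the classical proof that a canonically polarized manifold has no vector fields. The
order-by-order approach goes back to Levine. The infinitesimal motion of fibers is also
the theme of the Miyaoka--Kawamata argument for abundance \cite{Kaw}.

Three questions are not settled here. We do not treat $m=1$ outside class $\mathcal C$.
We do not prove invariance for an arbitrary $X_0$ in class $\mathcal C$, because we do
not know that the reduction steps exist. Finally, we do not know whether ``locally
K\"ahler'' alone suffices in Theorem~\ref{thm:main}; Remark~\ref{rem:example} shows
that it does not suffice for first-order deformations.

Section~\ref{sec:mmp} deforms the reduction steps. Section~\ref{sec:direct} studies
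direct images under $g$. Section~\ref{sec:residue} constructs $\delta$ and proves the
divergence identity, and Section~\ref{sec:bochner} shows that $\delta$ vanishes. The
theorem and its corollary are deduced in Section~\ref{sec:end}.

\section{Reduction to the minimal model}\label{sec:mmp}

For a normal variety $V$, let $\omega_V^{[m]}$ be the reflexive $m$th power of the
canonical sheaf. We use the following standard facts
\cite[5.20--5.25 and 5.51]{KM98}; see \cite{Fuj} for the analytic setting. Canonical
singularities are rational, and they are preserved by finite covers that are \'etale in
codimension one. If $V$ has canonical singularities, all the sheaves $\omega_V^{[m]}$
are Cohen--Macaulay, and for $m\geq0$ their sections are the $m$-canonical forms on any
resolution. The reduced boundary of a plt pair is normal.

Every normal variety $Y$ has a \emph{canonical modification}, that is, a projective
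bimeromorphic morphism $V^+\to Y$ such that $V^+$ has canonical singularities and
$K_{V^+}$ is relatively ample. It is the relative canonical model of a resolution
\cite[Theorem 1.8]{Fuj}. In particular it is unique, so the local constructions glue.

\begin{definition}
A proper flat morphism $\cV\to\Delta$ is a \emph{canonical family} if $\cV$ is normal,
$K_\cV$ is $\mathbb Q$-Cartier, $V=\operatorname{div}(t)$ is a prime divisor, and every
exceptional divisor over $\cV$ has nonnegative discrepancy for the pair $(\cV,V)$.
\end{definition}

The submersion $p$ is a canonical family. In any canonical family $(\cV,V)$ is plt, so
$V$ is normal. As $V$ is Cartier, $\cV$ is smooth along $V_{\rm reg}$. Hence
$K_\cV|_V=K_V$, and adjunction on a resolution shows that $V$ has canonical
singularities. The sheaf $\omega_\cV^{[m]}/t\,\omega_\cV^{[m]}$ is Cohen--Macaulay and
agrees with $\omega_V^{[m]}$ on $V_{\rm reg}$. Therefore
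\begin{equation}\label{eq:restrict}
\omega_\cV^{[m]}/t\,\omega_\cV^{[m]}=\omega_V^{[m]}\qquad(m\in\mathbb Z).
\end{equation}

\begin{proposition}\label{prop:step}
Let $\cV\to\Delta$ be a canonical family with central fiber $V$, and let
$V\to Y\leftarrow V^+$ be a reduction step. After shrinking $\Delta$, there is a
canonical family $\cV^+$ with central fiber $V^+$ such that, for all $m\geq0$,
\[
H^0(\cV,\omega_\cV^{[m]})=H^0(\cV^+,\omega_{\cV^+}^{[m]}),\qquad
H^0(V,\omega_V^{[m]})=H^0(V^+,\omega_{V^+}^{[m]}),
\]
compatibly with restriction.
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1: construction of $\cV^+$.}
We have $h_*\OO_V=\OO_Y$ and $R^1h_*\OO_V=0$. By \cite[Proposition 11.4]{KM92}, in the
form given in \cite[Section 4]{LPWZ}, $h$ extends over a smaller disk to a proper
morphism $\tilde h:\cV\to\cY$ with $\tilde h_*\OO_\cV=\OO_\cY$, where $\cY$ is a proper
flat deformation of $Y$. The space $\cY$ is normal. Near a general point of $Y$ the map
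$\tilde h$ is finite, hence an isomorphism, so $\tilde h$ is bimeromorphic. Let
$\cV^+\to\cY$ be the canonical modification.

\medskip
\noindent\textbf{Step 2: comparison with $\cV$.}
Take a common resolution $a:W\to\cV$, $b:W\to\cV^+$. Over each open subset of $\cY$,
the spaces $\cV$, $W$ and $\cV^+$ have the same pluricanonical forms. For sufficiently
divisible $m$, these forms generate $mK_{\cV^+}$ locally over $\cY$. Thus
\begin{equation}\label{eq:compare}
a^*K_\cV-b^*K_{\cV^+}\geq0.
\end{equation}

Every $a$-exceptional prime divisor $G$ is $b$-exceptional. Otherwise, by relative
ampleness, $mb^*K_{\cV^+}+G$ would have a section with a pole along $G$, locally over
$\cY$, for $m$ large and divisible. Since $b^*K_{\cV^+}\leq K_W$, this would be an
$m$-canonical form with a pole only along $G$. That is impossible because $\cV$ is
canonical.

It follows that $T=\operatorname{div}_{\cV^+}(t)$ is the strict transform of $V$, with
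multiplicity one. From $a^*V=b^*T$ and \eqref{eq:compare}, the discrepancies of
$(\cV^+,T)$ are at least those of $(\cV,V)$. So $\cV^+$ is a canonical family. Then $T$
is canonical, $T\to Y$ is bimeromorphic, and $K_T$ is ample over $Y$. By uniqueness,
$T=V^+$. The equalities of spaces of sections follow from bimeromorphic invariance.
Their compatibility is checked at a general point of $V$.
\end{proof}

From now on $\pi:\cM\to\Delta$ is a canonical family whose central fiber $M$ has
semiample canonical class, and $g:M\to Z$ is locally K\"ahler. Fix $r\geq2$ such that,
after shrinking $\Delta$, the sheaf $\omega_\cM^{[r]}$ is invertible and
\[
\omega_M^{[r]}=g^*L,\qquad L\text{ very ample on }Z.
\]
Let $s_0,\dots,s_J$ be a basis of $H^0(Z,L)$, and put
\[
Z_j=\{s_j\neq0\},\qquad d=\dim Z,\qquad e=n-d,\qquad \cE=R^1g_*\OO_M .
\]
We write local formulas on $Z_0$; the other charts are treated in the same way. On
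$Z_0$ set
\[
f_j=s_j/s_0,\qquad \phi=\log\sum_j|f_j|^2 .
\]
Then $\theta=i\partial\db\phi$ is the Fubini--Study form of $Z$.

\section{Direct images under the Iitaka fibration}\label{sec:direct}

Let $M'\to g^{-1}(Z_0)$ be the degree $r$ cyclic cover obtained by taking a root
$\sigma=s_0^{1/r}$, and let $g':M'\to Z_0$ be the induced map. The cover is \'etale in
codimension one and may be disconnected. Thus $M'$ is canonical, and $\sigma$ generates
$\omega_{M'}$. Each $\omega_M^{[m]}$ is a direct summand of the direct image of
$\omega_{M'}$, through $s\mapsto s\,\sigma^{1-m}$.

The cover extends to a ramified cover of $M$. Choose a resolution $N$ of this extension
that is projective over $\widetilde M$, and let $q:N\to Z$ be the induced map. Then $N$
is K\"ahler over small open subsets of $Z$. Rationality of the singularities and
Grauert--Riemenschneider vanishing give
\begin{equation}\label{eq:rational}
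R^ig'_*\OO_{M'}=R^iq_*\OO_N,\qquad R^ig'_*\omega_{M'}=R^iq_*\omega_N
\qquad\text{on }Z_0 .
\end{equation}

Make this construction for every $s_j$. Choose $0\neq h\in H^0(Z,L^\ell)$, $\ell\geq1$,
so that $Z^\circ=\{h\neq0\}$ has the following properties. It is smooth. Over it, the
maps $q$ and $\widetilde M\to Z$ are submersions, and $g$ and the maps $g'$ are flat.
The direct images above are locally free on $Z^\circ$ and commute with base change. In
the polarized case, $Z^\circ$ lies in the Zariski open set of
Definition~\ref{def:pol}.

For local coordinates $y=(y_1,\dots,y_d)$ on $Z^\circ$, write
$dy=dy_1\wedge\dots\wedge dy_d$, and let $d\lambda$ be Lebesgue measure.

\begin{lemma}\label{lem:torsion}
For every $m\in\mathbb Z$, the sheaf $R^1g_*\omega_M^{[m]}$ is torsion-free.
\end{lemma}

\begin{proof}
Takegoshi \cite{Tak} proved that the higher direct images of the canonical sheaf under
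a proper surjective map from a connected K\"ahler manifold are torsion-free. Apply this
to $q$, componentwise, over small connected open sets. By \eqref{eq:rational}, our
sheaf is a direct summand of $R^1q_*\omega_N$ there.
\end{proof}

\begin{lemma}\label{lem:vanishing}
For $m\geq2$ we have $H^1(Z,g_*\omega_M^{[m]})=0$.
\end{lemma}

\begin{proof}
We may assume that $d\geq1$ and that $\cG=g_*\omega_M^{[m]}$ is nonzero. To a local
section $s$ of $\cG$ over $Z^\circ\cap Z_0$ attach the volume form
\[
|s|^2=e^{-(m-1)\phi/r}\,
q_*\bigl(i^{n^2}s\sigma^{1-m}\wedge\overline{s\sigma^{1-m}}\bigr).
\]
If $s_0$ is replaced by $s_j$, the two factors are multiplied by
$|f_j|^{2(m-1)/r}$ and by its inverse. So we obtain a smooth Hermitian metric on
$\cG\otimes K_Z^{-1}$ over $Z^\circ$. Locally this bundle is an orthogonal eigenspace
in the Hodge bundle $q_*\omega_{N/Z}$. The $L^2$ metric on the latter is Nakano
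semipositive by Griffiths' curvature formula \cite{Gri}. Hence our metric has curvature
at least $\frac{m-1}{r}\theta$.

Sections of $\cG$ on an open set $U\subset Z$ are locally square integrable on $U$,
because they give holomorphic $n$-forms on $N$. Conversely, a square integrable
holomorphic section on $U\cap Z^\circ$ extends to $U$, because square integrable
holomorphic $n$-forms extend across analytic subsets of $N$.

Let $(c_{ab})$ be a \v Cech cocycle of $\cG$ for a finite open cover. Take a subordinate
partition of unity $(\rho_a)$ that is smooth in the ambient projective space, and put
$c_a=\sum_b\rho_bc_{ab}$. The forms $\db c_a$ glue to a $\db$-closed $(d,1)$-form on
$Z^\circ$ with values in $\cG\otimes K_Z^{-1}$. It is square integrable for $\theta$.
The affine manifold $Z^\circ$ admits a complete K\"ahler metric, and the curvature is at
least a positive multiple of $\theta$. By Demailly's $L^2$ existence theorem
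\cite[Th\'eor\`eme 4.1]{Dem}, this form equals $\db v$ with $v$ square integrable. The
sections $c_a-v$ extend holomorphically to sections of $\cG$, and they split the
cocycle.
\end{proof}

Suppose now that $g$ is polarized and $\cE\neq0$, so that $e\geq1$. Let $\beta$ be the
pullback of $\beta_\alpha$ to the fibers $N_z$, $z\in Z^\circ\cap Z_0$. Its class is
independent of $\alpha$ and flat for the Gauss--Manin connection $\nabla$. Hence
\[
Q(u,w)=i^{(e-1)^2}\int_{N_z}\beta\wedge u\wedge\bar w
\]
is a flat Hermitian form on $H^{e-1}(N_z,\CC)$. It is positive definite on
$H^{e-1,0}(N_z)$, since $\beta$ is semipositive and is positive on a dense open set. It
follows that
\[
\beta\wedge\cdot\;:H^{e-1,0}(N_z)\longrightarrow H^{e,1}(N_z)
\]
is injective. It is bijective by Serre duality and Hodge symmetry. For $a\in\cE_z$
define $u(a)\in H^{e-1,0}(N_z)$ by
\[
\beta\wedge u(a)=\frac{\sigma}{dy}\wedge a\qquad\text{in }H^{e,1}(N_z).
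\]
By \eqref{eq:rational} and base change, $u$ is a holomorphic bundle map, injective on
each fiber. Put
\begin{equation}\label{eq:metric}
\ip ab=Q\bigl(u(a),u(b)\bigr)\,e^{\phi/r}\,d\lambda,\qquad |a|^2=\ip aa .
\end{equation}

\begin{lemma}\label{lem:metric}
Formula \eqref{eq:metric} defines a smooth Hermitian metric on $\cE|_{Z^\circ}$ with
values in volume forms. If $a$ is a holomorphic section of $\cE$ on an open set
$U\subset Z$, then $|a|^2$ is integrable on compact subsets of $U$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:dual}
Q\bigl(u(a),u(a)\bigr)=\sup_{0\neq w\in H^{e-1,0}(N_z)}
\frac{\bigl|\int_{N_z}(\sigma/dy)\wedge a\wedge\bar w\bigr|^2}{Q(w,w)} .
\end{equation}
The product of this quantity with $d\lambda$ does not depend on $y$. Locally on
$Z_0\cap Z_j$, a choice of $f_j^{1/r}$ identifies the two cyclic covers and multiplies
$\sigma$ by $f_j^{1/r}$. The two resolutions are then bimeromorphic over
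$\widetilde M$. Since $a$ and $\beta$ come from $\widetilde M$, the quantity
\eqref{eq:dual} is multiplied by $|f_j|^{2/r}$. The factor $e^{\phi/r}$ is divided by
the same function. So the metric is global.

Over a small Stein open subset of $U\cap Z_0$, represent the pullback of $a$ by a smooth
$(0,1)$-form on $\widetilde M$. Its $\beta_\alpha$-norm is bounded over compact sets.
The Cauchy--Schwarz inequality in \eqref{eq:dual} gives
$|a|^2\leq C\,q_*(i^{n^2}\sigma\wedge\bar\sigma)$. The right side is locally integrable
on $Z_0$, since $\sigma$ is holomorphic on $q^{-1}(Z_0)$.
\end{proof}

\section{The obstruction and its divergence}\label{sec:residue}

Put $R_m=H^0(M,\omega_M^{[m]})$. Fix $k\geq1$ and assume:
\begin{equation}\label{eq:Ak}
\text{for all $m\geq2$, every element of $R_m$ lifts to a section of }
\omega_\cM^{[m]}/t^k .
\end{equation}
This holds for $k=1$ by \eqref{eq:restrict}. Our aim is to prove it for $k+1$.

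For $s\in R_m$, $m\geq2$, choose a lift modulo $t^k$. Let
$\delta s\in H^1(M,\omega_M^{[m]})$ be its image under the connecting map of
\[
0\longrightarrow\omega_M^{[m]}\xrightarrow{\ t^k\ }\omega_\cM^{[m]}/t^{k+1}
\longrightarrow\omega_\cM^{[m]}/t^{k}\longrightarrow0 .
\]
By \eqref{eq:Ak} and induction on $j$, every section modulo $t^j$, $j\leq k$, lifts
modulo $t^k$. Two lifts of $s$ differ by $t$ times a section modulo $t^{k-1}$, so their
difference lifts modulo $t^{k+1}$. Thus $\delta s$ is well defined. Multiplying local
lifts gives
\[
\delta(ss')=s\,\delta s'+s'\,\delta s .
\]
By Lemma~\ref{lem:vanishing} and the Leray spectral sequence,
\begin{equation}\label{eq:inject}
H^1(M,\omega_M^{[m]})\hookrightarrow H^0(Z,R^1g_*\omega_M^{[m]})\qquad(m\geq2).
\end{equation}
We regard $\delta s$ as a section of the sheaf on the right.

In degree $jr$, the map $\delta$ sends $H^0(Z,L^j)$ to $H^0(Z,\cE\otimes L^j)$. By the
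quotient rule it induces a derivation $\xi$ from the function field of $Z$ to the
rational sections of $\cE$. The sections
\[
\xi(f_j)\qquad\text{and}\qquad \varepsilon=\frac{\delta s_0}{r\,s_0}
\]
are holomorphic on all of $Z_0$, including its singular points. Near a point of
$Z^\circ\cap Z_0$ we can take coordinates $y_1,\dots,y_d$ among the $f_j$. Then
\[
\xi=\sum_i\xi_i\,\partial_i,\qquad \xi_i=\xi(y_i),\quad
\partial_i=\partial/\partial y_i .
\]
So $\xi$ is a holomorphic $\cE$-valued vector field on $Z^\circ$. We let it act on
smooth functions by the same formula.

\begin{lemma}\label{lem:residue}
Let $z\in Z^\circ\cap Z_0$, let $F'=g'^{-1}(z)$, and let $\gamma\in H^{e-1}(F',\CC)$.
Extend $\gamma$ to the inverse image of a small ball around $z$. Then, at $y=y(z)$,
\begin{equation}\label{eq:residue}
\int_{N_y}\frac{\sigma}{dy}\wedge\varepsilon\wedge\gamma
=\sum_i\partial_i\int_{N_y}\frac{\sigma}{dy}\wedge\xi_i\wedge\gamma .
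\end{equation}
\end{lemma}

\begin{proof}
Subtracting constants, we may assume that $y(z)=0$.

\medskip
\noindent\textbf{Step 1: extension of the cyclic cover.}
Lift $s_0$ modulo $t^k$. Cover a neighborhood of $g^{-1}(z)$ in $\cM$ by finitely many
open sets on which this lift is represented by nowhere vanishing sections $s^{(a)}$ of
$\omega_\cM^{[r]}$. We have $s^{(a)}/s^{(b)}=1+t^kc_{ab}$, and $(c_{ab}|_M)$ represents
$r\varepsilon$. After shrinking, glue the cyclic covers $\sigma_a^r=s^{(a)}$ by
\[
\sigma_a=(1+t^kc_{ab})^{1/r}\sigma_b ,
\]
using the root close to $1$. We obtain a flat deformation $\cM'$ of a neighborhood of
$F'$ in $M'$, finite over an open subset of $\cM$. Its canonical sheaf is locally
generated by the $\sigma_a$. These define a lift of $\sigma$ modulo $t^k$, whose
obstruction is $\varepsilon\sigma$. The functions $y_i$ lift modulo $t^k$ by
\eqref{eq:Ak}, with obstructions $\xi_i$.

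\medskip
\noindent\textbf{Step 2: a local cohomology class.}
The $y_i$ form a regular sequence defining $F'$ in the Cohen--Macaulay space $M'$. So
the local cohomology sheaves of $\omega_{\cM'}/t^j$ along $F'$ are concentrated in
degree $d$. The sheaves $\cS_j=\cH^d_{F'}(\omega_{\cM'}/t^j)$ therefore fit into an
exact sequence
\[
0\longrightarrow\cS_1\xrightarrow{\ t^k\ }\cS_{k+1}\longrightarrow\cS_k
\longrightarrow0 .
\]
Let $D$ be its connecting map. The lifts of Step 1 define a generalized fraction
\[
\tau=\Bigl[\frac{\sigma}{y_1\cdots y_d}\Bigr]\in H^0(F',\cS_k).
\]
Comparing local lifts modulo $t^{k+1}$ gives
\begin{equation}\label{eq:Dtau}
D\tau=\Bigl[\frac{\varepsilon\,\sigma}{y_1\cdots y_d}\Bigr]
-\sum_i\Bigl[\frac{\xi_i\,\sigma}{y_1\cdots y_i^2\cdots y_d}\Bigr]
\in H^1(F',\cS_1).
\end{equation}
Since $\gamma$ has constant coefficients, $D\tau\cup\gamma=D(\tau\cup\gamma)$. This is
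an element of $H^e(F',\cS_1)=H^n_{F'}(M',\omega_{M'})$.

\medskip
\noindent\textbf{Step 3: vanishing of the residue.}
Apply the trace of the finite cover, and forget supports. Then $D(\tau\cup\gamma)$ is
sent into the image of the connecting map
\[
H^{n-1}(M,\omega_\cM/t^k)\longrightarrow H^n(M,\omega_M)=\CC .
\]
This map is zero. Indeed, the fibers $M_t$ near $M$ are compact, connected, reduced and
Cohen--Macaulay. By Serre duality, $h^n(M_t,\omega_{M_t})=1$. Thus $R^n\pi_*\omega_\cM$
is locally free and commutes with base change. Hence multiplication by $t^k$ embeds
$H^n(M,\omega_M)$ in $H^n(M,\omega_\cM/t^{k+1})$.

So $D\tau\cup\gamma$ has trace zero. Up to a universal nonzero constant, the trace of a
generalized fraction is obtained by integrating its numerator along the fibers of $g'$
and then taking the Cauchy residue at $y=0$. The fiber integrals can be computed on $N$.
Applying this to \eqref{eq:Dtau} yields \eqref{eq:residue}.
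\end{proof}

\begin{proposition}\label{prop:div}
Assume that $g$ is polarized and $\cE\neq0$. The local sections
\[
E=\varepsilon+\tfrac1r\,\xi(\phi)
\]
glue to a smooth section of $\cE$ on $Z^\circ$. For every smooth compactly supported
section $b$ of $\cE|_{Z^\circ}$,
\begin{equation}\label{eq:div}
\int_{Z^\circ}\ip Eb+\int_{Z^\circ}\ip{\xi}{\db b}=0,
\qquad\text{where }\ \ip{\xi}{\db b}:=\sum_i\ip{\xi_i}{\partial_{\bar i}b}.
\end{equation}
\end{proposition}

\begin{proof}
The quotient rule gives
\[
E=\frac1r\,\frac{\sum_j\bar s_j\,\delta s_j}{\sum_j|s_j|^2},
\]
so $E$ is global. The expression $\ip{\xi}{\db b}$ is independent of the coordinates,
because the metric is antilinear in its second argument.

Fix $z\in Z^\circ\cap Z_0$. The space $F'$ is the image of the K\"ahler manifold $N_z$,
so its cohomology carries a functorial mixed Hodge structure \cite{Fjk}. By
\eqref{eq:rational} and base change, the composite
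\[
H^{e-1}(F',\OO_{F'})\longrightarrow\operatorname{gr}_F^0H^{e-1}(F',\CC)
\longrightarrow H^{e-1}(N_z,\OO_{N_z})
\]
is surjective. The image of $H^{e-1}(F',\CC)$ in $H^{e-1}(N_z,\CC)$ is a Hodge
substructure, so it contains $H^{0,e-1}(N_z)$.

For any $w\in H^{e-1,0}(N_z)$ we can therefore apply Lemma~\ref{lem:residue} to a class
$\gamma$ that pulls back to $\bar w$. As $\gamma$ and $\beta$ are flat, we get
\begin{equation}\label{eq:pointwise}
Q\bigl(u(\varepsilon),w\bigr)=\sum_iQ\bigl(\nabla_iu(\xi_i),w\bigr).
\end{equation}
This holds at every point $z$.

By a partition of unity, we may assume that $b$ is supported in one chart. The bundle
$H^{e-1,0}$ is a holomorphic subbundle of the flat bundle, and $u$ is holomorphic. Thus
$\nabla_{\bar i}u(b)=u(\partial_{\bar i}b)$. Flatness of $Q$ and \eqref{eq:pointwise}
give
\[
\sum_i\partial_i\Bigl(Q\bigl(u(\xi_i),u(b)\bigr)e^{\phi/r}\Bigr)\,d\lambda
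=\ip{\varepsilon}{b}+\tfrac1r\ip{\xi(\phi)}{b}+\ip{\xi}{\db b}.
\]
The left side has integral zero.
\end{proof}

\section{Vanishing of the obstruction}\label{sec:bochner}

\begin{proposition}\label{prop:zero}
Under either hypothesis of Theorem~\ref{thm:main}, we have $\delta=0$. Hence
\eqref{eq:Ak} holds for $k+1$.
\end{proposition}

\begin{proof}
We first show that $\xi=0$ and $\varepsilon=0$. This is clear if $\cE=0$, which by
Lemma~\ref{lem:torsion} is the case under hypothesis (2). So assume that $g$ is
polarized and $\cE\neq0$. If $d=0$, then \eqref{eq:div} already says that
$\varepsilon=0$. Let $d\geq1$. All integrals below are over $Z^\circ$.

\medskip
\noindent\textbf{Step 1: integrability.}
Write $\phi_{i\bar j}=\partial_i\partial_{\bar j}\phi$, and put
\[
|\xi|^2=\sum_{i,j}\phi_{i\bar j}\ip{\xi_i}{\xi_j}.
\]
This is a global nonnegative volume form, which vanishes only where $\xi$ does. On
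$Z_0$ we have $\theta\leq\sum_j i\,df_j\wedge d\bar f_j$, and
$\xi(\phi)=e^{-\phi}\sum_j\bar f_j\,\xi(f_j)$. Hence
\[
|\xi|^2+|E|^2\leq C\Bigl(|\varepsilon|^2+\sum_j|\xi(f_j)|^2\Bigr).
\]
The variety $Z$ is covered by finitely many compact subsets of the $Z_j$. So
Lemma~\ref{lem:metric} gives
\begin{equation}\label{eq:L2}
\int|\xi|^2+\int|E|^2<\infty .
\end{equation}

\medskip
\noindent\textbf{Step 2: cutoff functions.}
Let $\psi=\log\bigl(|h|^2/(\sum_j|s_j|^2)^\ell\bigr)$. This function is smooth on
$Z^\circ$, the sets $\{\psi\geq-S\}$ are compact, and
$i\partial\db\psi=-\ell\theta$. Let $\rho:\mathbb R\to\mathbb R$ be smooth and zero near
$-\infty$. Since $\xi$ is holomorphic, \eqref{eq:div} with $b=\rho(\psi)\,\xi(\psi)$
reads
\begin{equation}\label{eq:hardy}
\int\rho'(\psi)\,|\xi(\psi)|^2
=\ell\int\rho(\psi)\,|\xi|^2-\int\rho(\psi)\,\ip{E}{\xi(\psi)} .
\end{equation}

Fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on
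$[1,\infty)$. Set
\[
I(S)=\int\chi(\psi+S)^2\,|\xi(\psi)|^2 .
\]
Take $\rho(x)=\chi(x+S)^2$ in \eqref{eq:hardy}. The left side becomes $I'(S)$. By
\eqref{eq:L2} and the Cauchy--Schwarz inequality,
\[
I'(S)\leq C\bigl(1+I(S)\bigr)^{1/2},
\]
with $C$ independent of $S$. Thus $I(S)=O(S^2)$ as $S\to\infty$.

For $S\geq1$ put $\chi_S=\chi(2+\psi/S)$. It equals $1$ on $\{\psi\geq-S\}$ and $0$ on
$\{\psi\leq-2S\}$. Moreover,
\begin{equation}\label{eq:cutoff}
\int|\xi(\chi_S)|^2\leq CS^{-2}I(2S+1)\leq C',
\end{equation}
with $C'$ independent of $S$.

\medskip
\noindent\textbf{Step 3: the Bochner identity.}
Since $\varepsilon$ and $\xi$ are holomorphic,
$\partial_{\bar i}E=\frac1r\sum_j\phi_{j\bar i}\,\xi_j$. Therefore
$\ip{\xi}{\db E}=\frac1r|\xi|^2$. Taking $b=\chi_S^2E$ in \eqref{eq:div}, we obtain
\[
\int\chi_S^2\Bigl(|E|^2+\frac1r|\xi|^2\Bigr)=-2\int\chi_S\,\ip{\xi(\chi_S)}{E}.
\]
By \eqref{eq:cutoff}, the right side is at most
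\[
2\sqrt{C'}\,\Bigl(\int_{\{\psi\leq-S\}}|E|^2\Bigr)^{1/2}.
\]
This tends to zero as $S\to\infty$, by \eqref{eq:L2}. Hence $\xi=0$ and $E=0$ on
$Z^\circ$, and then $\varepsilon=0$ on $Z^\circ\cap Z_0$.

\medskip
\noindent\textbf{Step 4: all degrees.}
Let $0\neq s\in R_m$ with $m\geq2$. Then $s^r=f s_0^m$ for a rational function $f$ on
$Z$. Over a dense Zariski open subset of $Z$,
\[
r\,s^{r-1}\,\delta s=\delta(s^r)=\bigl(\xi(f)+mrf\varepsilon\bigr)s_0^m=0 .
\]
Over the open subset of $Z$ where $s^r\neq0$, multiplication by $s^{r-1}$ is an
isomorphism $\omega_M^{[m]}\to\omega_M^{[mr]}$. So $\delta s$ vanishes generically on
$Z$. By Lemma~\ref{lem:torsion} and \eqref{eq:inject}, $\delta s=0$.
\end{proof}

\section{Extension of pluricanonical sections}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:step} to each reduction step. Over a smaller disk we obtain
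a canonical family $\pi:\cM\to\Delta$ with central fiber $M$. By
Proposition~\ref{prop:zero} and induction, \eqref{eq:Ak} holds for all $k$.

Let $s\in R_m$ with $m\geq2$. The obstruction to extending $s$ to a neighborhood of $M$
lies in $A=(R^1\pi_*\omega_\cM^{[m]})_0$. By Grauert's theorem, $A$ is a finitely
generated $\CC\{t\}$-module. Since $s$ lifts modulo $t^k$, the obstruction lies in
$t^{k-1}A$. This holds for every $k$, so it vanishes by Krull's intersection theorem.

By Proposition~\ref{prop:step}, every section of $mK_{X_0}$ therefore extends to a
neighborhood of $X_0$. Cartan's Theorem A, applied to $p_*\OO_X(mK_X)$ on the original
disk, gives an extension to all of $X$. Extensions of a basis stay linearly independent
on nearby fibers, so $P_m(X_t)\geq P_m(X_0)$ for small $t$. Upper semicontinuity gives
equality.
\end{proof}

For the first two cases of the corollary we need the following result. It builds on the
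K\"ahler minimal model program \cite{HX} and on the K\"ahler abundance theorem. We use
it in the form stated in \cite[Section 2]{HL}.

\begin{theorem}[{\cite[Theorem 1.1 and Corollary 1.2]{HW}}]\label{thm:HW}
Let $V$ be a compact K\"ahler manifold of nonnegative Kodaira dimension. There is a
finite sequence of $K$-negative divisorial contractions and flips from $V$ to a variety
with semiample canonical class.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
If all plurigenera of $X_0$ vanish, semicontinuity gives the result. Assume that they do
not. A variety $M$ in class $\mathcal C$ has a K\"ahler resolution, so its Iitaka
fibration is polarized. Thus (a) follows from Theorems~\ref{thm:HW} and
\ref{thm:main}.

\medskip
\noindent\emph{Case \textup{(b)}.}
Let $B$ be the stable base locus of $K_{X_0}$. Let $\mu:V_0\to X_0$ be the K\"ahler
modification. It is an isomorphism outside a closed analytic set $\Sigma\subset X_0$
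disjoint from $B$. Put $\Omega=X_0\setminus(B\cup\Sigma)$. Then
\[
V_0=\Omega\sqcup B_0\sqcup\Sigma_0,\qquad B_0=\mu^{-1}(B),\quad
\Sigma_0=\mu^{-1}(\Sigma).
\]
Let $V_i\to Y_i\leftarrow V_{i+1}$ be the steps given by Theorem~\ref{thm:HW}.

The pluricanonical forms have no common zero on $\Omega$, so no $K$-negative curve
meets $\Omega$. The fibers of $V_i\to Y_i$ are connected, and the nontrivial ones are
covered by such curves. By induction, $V_i=\Omega\sqcup B_i\sqcup\Sigma_i$, where
$B_i$ and $\Sigma_i$ are the disjoint compact transforms of $B_0$ and $\Sigma_0$. The
same holds for $Y_i$.

Glue $V_i\setminus\Sigma_i$ to $X_0\setminus B$ along $\Omega$, and do likewise for
$Y_i$. This replaces a neighborhood of $\Sigma_i$ by the corresponding neighborhood of
$\Sigma$. We obtain compact varieties that form a sequence of reduction steps starting
at $X_0$. All of them have the same pluricanonical forms. On the last one, these forms
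have no common zero near the transform of $B$, by Theorem~\ref{thm:HW}. They have none
on $X_0\setminus B$ either, by the definition of $B$. So $X_0$ reduces to a good minimal
model in class $\mathcal C$, and Theorem~\ref{thm:main} applies.

In cases (a) and (b), the Fr\"olicher spectral sequence of $X_0$ degenerates at $E_1$.
The Hodge numbers are then constant near $0$, which settles $m=1$.

\medskip
\noindent\emph{Case \textup{(c)}.}
The morphism $X_0\to M$ is a reduction step. Fix a fiber of $g$. Through a general point
of each of its components, choose a local Cartier divisor meeting the fiber only at that
point. Over a small connected open set $U_\alpha\subset Z$, the sum of these divisors is
closed and relatively ample. Hence a resolution that is projective over $M$ is K\"ahler
over $U_\alpha$, after shrinking. Scale the K\"ahler form so that the general fiber has
area one. The general fiber is a connected curve, so this determines the class. Thus $g$
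is polarized.
\end{proof}

\begin{remark}\label{rem:example}
Without a polarization the obstruction can be nonzero, even for a fiber bundle with
projective fibers. Take a torsion-free cocompact arithmetic group
$\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ whose adjoint action preserves a lattice
$\Lambda\subset\mathfrak{sl}_2(\mathbb R)$. Such groups come from an indefinite
anisotropic ternary quadratic form over $\mathbb Q$. Let $\mathbb H$ be the upper
half-plane, and set
\[
F=\mathfrak{sl}_2(\CC)/(\Lambda+i\Lambda),\qquad X_0=(\mathbb H\times F)/\Gamma .
\]
Then $K_{X_0}$ is the pullback of the canonical bundle of the curve
$\mathbb H/\Gamma$.

Let $v_0,v_1,v_2$ be the linear coordinates on $\mathfrak{sl}_2(\CC)$ dual to the vector
fields $z^a\partial_z$, $a=0,1,2$. The form
\[
\eta=\sum_a d\bar v_a\otimes z^a\partial_z
\]
is $\Gamma$-invariant and $\db$-closed, so it defines a first-order deformation of
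$X_0$. For $s=f(z)(dz\wedge dv_0\wedge dv_1\wedge dv_2)^m$ with $m\geq1$, the
obstruction restricts on the fiber over $z$ to
\[
\sum_a\bigl(z^af'+m\,a\,z^{a-1}f\bigr)\,d\bar v_a\in H^1(F,\OO_F).
\]
This vanishes for all $z$ only if $f=0$. So no nonzero pluricanonical form extends to
first order. However, $[\eta,\eta]$ is nonzero in cohomology, as one sees by restricting
it to a fiber. This deformation therefore does not come from a family over a disk.
\end{remark}

\end{document}
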